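\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dto}{\rightsquigarrow}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\hU}{\hat U}

\begin{document}

\title[On the pseudo-likelihood estimator for copulas]{On the pseudo-likelihood estimator for copulas with a parameter-dependent support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parametric copulas are routinely fitted by maximizing the likelihood at the normalized ranks. The behaviour of this estimator has been unknown when the support varies with the parameter, as it does for the Clayton copula under negative dependence. We show that, in a broad class of such Archimedean families, the estimator cannot converge faster than $1/\log n$ and may even be inconsistent. For the Clayton family in dimension $d$, we find the limit distribution at every negative parameter value in the interior of the parameter space. Deleting a vanishing fraction of the smallest ranks can restore $\sqrt n$-normality if and only if the parameter exceeds $-1/(d+1)$.
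\end{abstract}

\maketitle

\section{Introduction}

Replacing unknown marginal distributions by empirical ones is usually thought to cost no more than an increase in asymptotic variance. For copulas that vanish on part of the unit cube, the cost turns out to be much higher. The leading example is the Clayton family in dimension $d\ge2$,
\begin{equation}\label{eq:clayton}
 C_\theta(u)=\Bigl(\sum_{j=1}^d u_j^{-\theta}-d+1\Bigr)_+^{-1/\theta},\qquad u\in(0,1)^d,\quad \theta>-\frac1{d-1},
\end{equation}
with $C_0(u)=\prod_j u_j$. For $\theta<0$, all the mass lies in the region $\sum_j u_j^{-\theta}>d-1$, which changes with $\theta$. The family goes back to \citet{clayton}; for negative parameters, see \citet{GM} and \citet{MN}.

Let $X_1,\dots,X_n$ be a random sample with continuous, unknown margins and with a copula from a family of densities $c_\theta$. Write $R_{ij}$ for the rank of $X_{ij}$ among $X_{1j},\dots,X_{nj}$, and let $\hU_i=(R_{i1},\dots,R_{id})/(n+1)$ be the $i$-th pseudo-observation. The pseudo-likelihood estimator of \citet{GGR} and \citet{SL} maximizes
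\begin{equation}\label{eq:Ln}
 L_n(\theta)=\sum_{i=1}^n\log c_\theta(\hU_i).
\end{equation}
It is the standard rank-based estimator in copula modelling.

\citet{GGR} derived its asymptotic normality from the theory of rank statistics of \citet{RSZ}. The theory has been extended by \citet{tsukahara}, \citet{CF}, \citet{BBV} and \citet{OHN}, among others. These results allow the score function to be unbounded near the faces of the cube, but they need it to be regular in the interior. For the Clayton family with $\theta<0$, the score has a pole along an interior surface, and $L_n$ can equal $-\infty$. This range is commonly set aside, as in \citet{dias}. We know of no result on the rate or the limit distribution of the estimator for it, or for another copula family whose support moves in this way.

With known margins, one would be guided by the theory of threshold models. If a density vanishes like the $(\alpha-1)$-th power of the distance to an unknown endpoint, then the maximum likelihood estimator has the usual normal limit for $\alpha>2$ and converges faster than $n^{-1/2}$ for $1<\alpha\le2$; see \citet{smith} and \citet{BS}. This suggests that the pseudo-likelihood estimator should at least be $\sqrt n$-consistent.

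We prove that it is not. For a broad class of Archimedean families, the pseudo-likelihood vanishes, with probability bounded away from zero, on a whole ball of radius of order $1/\log n$ around the true parameter. In some smooth families the radius does not shrink at all. For the Clayton family we then determine the asymptotic behaviour of the estimator for all $d$ and all $\theta_0\in(-1/(d-1),0)$. The rate is exactly $1/\log n$, and the limit is a functional of $d$ Poisson processes. It has an atom at zero if and only if $\theta_0>-1/(d+1)$, and the classical normal limit is valid only on the event corresponding to that atom. On the same range, a trimmed estimator is asymptotically normal.

The proofs combine weighted bounds for empirical processes with a Poisson approximation for the smallest ranks. For the normal limits, we use the technique of \citet{BS} of expanding the criterion only over observations that stay inside the support for all nearby parameter values, while bounding the expected number of the others. Here the displacement caused by the ranks has to be controlled as well, and it is the dominant effect.

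Section~\ref{sec:gen} contains the general lower bound, which is proved in Appendix~\ref{app:gen}. The Clayton family is treated in Section~\ref{sec:clayton} and further families in Section~\ref{sec:other}. Appendices~\ref{app:score} to~\ref{app:an} contain the analysis behind Section~\ref{sec:clayton}.

\section{Pseudo-likelihood of a non-strict Archimedean family}\label{sec:gen}

Let $(C_\theta:\theta\in\Theta)$, with $\Theta$ a subset of a Euclidean space, be a family of $d$-variate copulas of the form
\[
 C_\theta(u)=\psi_\theta\bigl(\varphi_\theta(u_1)+\dots+\varphi_\theta(u_d)\bigr).
\]
Here $\varphi_\theta:[0,1]\to[0,1]$ is continuous, convex and strictly decreasing, with $\varphi_\theta(0)=1$ and $\varphi_\theta(1)=0$. The function $\psi_\theta$ is its inverse, extended by zero to $[1,\infty)$. Every non-strict Archimedean copula can be normalized in this way. The copula $C_\theta$ gives no mass to the open set
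\[
 N_\theta=\{u\in(0,1)^d:\varphi_\theta(u_1)+\dots+\varphi_\theta(u_d)>1\},
\]
and its density, if there is one, is taken to be zero there. Call $\theta$ \emph{infeasible} if $\hU_i\in N_\theta$ for some $i$. The pseudo-likelihood is zero at such a value. Put $\bar\varphi_\theta=1-\varphi_\theta$.

\begin{proposition}\label{prop:gen}
Let $X_1,X_2,\dots$ be independent and identically distributed, with continuous margins and copula $C_{\theta_0}$. Suppose that:
\begin{enumerate}[(a)]
\item The function $\bar\varphi_{\theta_0}$ is regularly varying at zero with index $a\in(0,1)$.
\item There are $\eps_0,t_0>0$ and a nonincreasing function $w:(0,t_0]\to[1,\infty)$ such that, whenever $\|\theta-\theta_0\|\le\eps_0$ and $0<t\le t_0$,
\[
 \left|\log\frac{\bar\varphi_\theta(t)}{\bar\varphi_{\theta_0}(t)}\right|
 +\left|\log\frac{\varphi_\theta(1-t)}{\varphi_{\theta_0}(1-t)}\right|
 \le w(t)\,\|\theta-\theta_0\|.
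\]
\end{enumerate}
Fix any $T>0$ and put $r_n=\min\{\eps_0,\,T/w(\frac1{n+1})\}$. Then
\[
 \liminf_{n\to\infty}\Prob\bigl(\text{every $\theta$ with $\|\theta-\theta_0\|\le r_n$ is infeasible}\bigr)>0.
\]
In particular, $\liminf_n\Prob(\|\hat\theta_n-\theta_0\|>r_n)>0$ for every estimator $\hat\theta_n$ that avoids the infeasible values with probability tending to one.
\end{proposition}

Condition~(a) describes the boundary of the support near a corner of the cube. Condition~(b) limits the speed at which that part of the boundary moves with $\theta$. In the standard families it holds with $w(t)$ a multiple of $\log(1/t)$, so the error is of order at least $1/\log n$. If $w$ is bounded, the estimator is inconsistent. The proof uses only the zeros of the pseudo-likelihood, so the conclusion also applies to local and penalized maximizers.

\subsection*{The role of the corners}

The bivariate Clayton copula with $a=-\theta_0$ shows the mechanism. Near the corner $(0,1)$, its support is approximately the region $1-v<u^a/a$. Consider the observation with the smallest first coordinate. That coordinate is about $\Gamma/n$, with $\Gamma$ a standard exponential variable, and the rank transformation moves it to $1/(n+1)$. The absolute change is tiny, but the width of the support at this point is multiplied by $\Gamma^{-a}$. Meanwhile $1-v$ is of order $n^{-a}$, and its relative change is negligible. If $\Gamma$ is large, the point leaves the support. To bring it back, $n^{-a}$ must be changed by a constant factor, and so $a$ must be changed by an amount of order $1/\log n$.

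\section{Pseudo-likelihood estimator for the Clayton family}\label{sec:clayton}

Let $\Theta=(-1/(d-1),\infty)$. The density of \eqref{eq:clayton} is
\begin{equation}\label{eq:dens}
 c_\theta(u)=\prod_{k=1}^{d-1}(1+k\theta)\prod_{j=1}^d u_j^{-\theta-1}\;C_\theta(u)^{1+d\theta}\qquad\text{if }C_\theta(u)>0,
\end{equation}
and zero otherwise. Throughout this section, the sample has copula $C_{\theta_0}$ with $\theta_0\in\Theta$ and $\theta_0<0$. We write $U_i$ for the vector of probability integral transforms of $X_i$, and
\[
 a=-\theta_0,\qquad \alpha=1/a-d+1>0.
\]
The density behaves like the $(\alpha-1)$-th power of the distance to the boundary of the support. We have $\alpha>2$ if and only if $\theta_0>-1/(d+1)$.

For an integer $m\ge0$, let $L_{n,m}(\theta)$ be the sum \eqref{eq:Ln} restricted to the indices $i$ with $\min_jR_{ij}>m$. Thus $L_{n,0}=L_n$. The set where $L_{n,m}$ is finite is an interval $(\tau_{n,m},\infty)$. If $\tau_{n,m}\in\Theta$, we define $L_{n,m}(\tau_{n,m})$ as the limit from the right. This limit is $+\infty$ when $\tau_{n,m}<-1/d$, in which case the endpoint is the maximizer. Let $\hat\theta_{n,m}$ be any global maximizer over $\Theta$, and put $\hat\theta_n=\hat\theta_{n,0}$.

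\begin{proposition}[Consistency]\label{prop:cons}
If $m_n/n\to0$, then a maximizer $\hat\theta_{n,m_n}$ exists with probability tending to one and converges to $\theta_0$ in probability.
\end{proposition}

The proof is in Appendix~\ref{app:lim}. To describe the limit of $\hat\theta_n$, let $(\Gamma_{jk})_{k\ge1}$, for $j=1,\dots,d$, be the arrival times of unit-rate Poisson processes. Let $B_{jk}$ be $\mathrm{Beta}(\alpha,d-1)$ variables, with all processes and variables independent. Put
\begin{equation}\label{eq:Z}
 Z=\max_{1\le j\le d}\ \sup_{k\ge1}\,\bigl\{\log(1-B_{jk})+a\log(\Gamma_{jk}/k)\bigr\},\qquad p=\Prob(Z=0).
\end{equation}

\begin{proposition}[Limit distribution]\label{prop:lim}
For every $\theta_0\in(-1/(d-1),0)$,
\[
 (\log n)\,(\hat\theta_n-\theta_0)\dto Z,\qquad n\to\infty.
\]
The variable $Z$ is almost surely finite and nonnegative, and $\Prob(Z>t)>0$ for all $t$. Moreover, $p>0$ if and only if $\theta_0>-1/(d+1)$.
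\end{proposition}

\begin{proof}
The convergence follows from Lemmas~\ref{lem:edge} and~\ref{lem:close}. We verify the properties of $Z$ here. Almost surely, $\Gamma_{jk}/k\to1$ and $\liminf_kB_{jk}=0$, so $0\le Z<\infty$. The unboundedness of $\Gamma_{11}$ gives $\Prob(Z>t)>0$.

Put $x_{jk}=\{1-(k/\Gamma_{jk})^a\}_+<1$. Given the Poisson processes, the probability that $Z=0$ is $\prod_{j,k}\{1-F(x_{jk})\}$, where $F$ is the $\mathrm{Beta}(\alpha,d-1)$ distribution function. Since $F(x)\asymp x^\alpha$, the product is positive if and only if
\[
 \sum_{k\ge1}\{(\Gamma_{jk}-k)_+/k\}^\alpha<\infty\qquad\text{for every }j.
\]
If $\alpha>2$, the series has finite expectation, as $\E|\Gamma_{jk}-k|^\alpha=O(k^{\alpha/2})$.

If $\alpha\le2$, it is enough to prove divergence for the exponent $2$, since $(\Gamma_{jk}-k)/k\to0$. By Donsker's theorem, the sum over $2^l\le k<2^{l+1}$ converges weakly, as $l\to\infty$, to $\int_1^2\beta(t)_+^2\,t^{-2}\,dt$, where $\beta$ is a Brownian motion. Hence, with positive probability, infinitely many of these sums exceed a fixed positive number. By the Hewitt--Savage zero-one law, the series diverges almost surely.
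\end{proof}

Thus $\hat\theta_n$ is never $\sqrt n$-consistent. If $\theta_0\le-1/(d+1)$, then $\sqrt n(\hat\theta_n-\theta_0)$ tends to $+\infty$ in probability. For $\theta_0>-1/(d+1)$, the atom of $Z$ can be resolved further. Let $U\sim C_{\theta_0}$, let $J=\partial_\theta\log c_\theta|_{\theta=\theta_0}$ be the score on the open support, and define
\begin{gather*}
 I=\E[J(U)^2],\qquad W_j(t)=\E\bigl[\partial_jJ(U)\{\ind(t\le U_j)-U_j\}\bigr],\\
 \xi(u)=J(u)+\sum_{j=1}^dW_j(u_j),\qquad S_n=\frac1{\sqrt n}\sum_{i=1}^n\xi(U_i),\qquad \sigma^2=\frac{\E[\xi(U)^2]}{I^2}.
\end{gather*}
This is the variance formula of \citet{GGR}. We show in Appendix~\ref{app:an} that $\xi$ is centred and that $0<\sigma^2<\infty$. Let $\Phi$ be the standard normal distribution function.

\begin{proposition}[Partial asymptotic normality]\label{prop:an}
Let $-1/(d+1)<\theta_0<0$ and $D_n=\{L_n(\theta_0)>-\infty\}$. Then $\Prob(D_n)\to p\in(0,1)$ and
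\[
 \{\sqrt n(\hat\theta_n-\theta_0)-S_n/I\}\,\ind_{D_n}=o_\Prob(1).
\]
Furthermore, $\Prob\{\sqrt n(\hat\theta_n-\theta_0)\le x\}\to p\,\Phi(x/\sigma)$ for every real $x$.
\end{proposition}

In particular, the limiting coverage of the interval $\hat\theta_n\pm z\sigma/\sqrt n$ is $p$ times its nominal level. In this range the defect is caused by a bounded number of observations, which suggests deleting them. \citet{smith} similarly removes the sample minimum from the likelihood of a threshold model.

\begin{proposition}[Trimming]\label{prop:trim}
Let $m_n/n\to0$.
\begin{enumerate}[(i)]
\item If $-1/(d+1)<\theta_0<0$ and $m_n\to\infty$, then
\[
 \sqrt n(\hat\theta_{n,m_n}-\theta_0)=S_n/I+o_\Prob(1)\dto N(0,\sigma^2).
\]
\item If $\theta_0\le-1/(d+1)$, then $\sqrt n(\hat\theta_{n,m_n}-\theta_0)$ is not bounded in probability.
\end{enumerate}
\end{proposition}

Propositions~\ref{prop:an} and~\ref{prop:trim} are proved in Appendix~\ref{app:an}.

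\begin{remark}
The slow rate is due to the estimator and not to the model. Each bivariate margin has Kendall's tau equal to $\theta/(\theta+2)$, and inverting the sample version gives a $\sqrt n$-consistent estimator. We make no claim that $\sigma^2$ is the smallest attainable variance. Nor have we studied the sample sizes at which the limits above become accurate.
\end{remark}

\section{Pseudo-likelihood estimators for other Archimedean families}\label{sec:other}

The conditions of Proposition~\ref{prop:gen} are easy to check. Suppose that each of $\bar\varphi_\theta(t)$ and $\varphi_\theta(1-t)$ can be written, for small $t$, as
\begin{equation}\label{eq:form}
 t^{\kappa(\theta)}H\bigl(\theta,t^{\lambda(\theta)}\bigr),
\end{equation}
where $\kappa$, $\lambda$ and $H$ are positive and continuously differentiable near $\theta_0$ and $(\theta_0,0)$, respectively. The $\theta$-derivative of the logarithm of \eqref{eq:form} is $O(\log(1/t))$. So (b) holds with $w$ a multiple of $\log(1/t)$. It holds with constant $w$ if $\kappa$ and $\lambda$ do not depend on $\theta$.

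Besides the Clayton family, this covers the following absolutely continuous bivariate families from \citet[Table~4.1]{nelsen}. The last two columns list $(\kappa,\lambda)$.
\[
\begin{array}{c|c|c|c|c}
 \text{No.}&\varphi_\theta(t)&\theta&\text{for }\bar\varphi_\theta(t)&\text{for }\varphi_\theta(1-t)\\ \hline
 11&\log_2(2-t^\theta)&(0,1/2)&(\theta,\theta)&(1,1)\\
 15&(1-t^{1/\theta})^\theta&(1,\infty)&(1/\theta,1/\theta)&(\theta,1)\\
 21&1-\{1-(1-t)^\theta\}^{1/\theta}&(1,\infty)&(1/\theta,1)&(\theta,\theta)\\
 22&\frac2\pi\arcsin(1-t^\theta)&(0,1)&(\theta/2,\theta)&(1,1)
\end{array}
\]
The index in (a) is the first entry of the fourth column, and it lies in $(0,1)$. In each family, at every parameter value listed, the pseudo-likelihood estimator therefore converges no faster than $1/\log n$.

For an example with bounded $w$, take $\varphi_\theta(t)=\log(1+\theta-\theta\sqrt t)/\log(1+\theta)$ with $0<\theta<1$. This function is convex, and it generates the identifiable, absolutely continuous family
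\[
 C_\theta(u,v)=\bigl\{\sqrt u+\sqrt v-1-\theta(1-\sqrt u)(1-\sqrt v)\bigr\}_+^2.
\]
The pairs $(\kappa,\lambda)$ are $(1/2,1/2)$ and $(1,1)$. Hence the pseudo-likelihood estimator is inconsistent at every $\theta_0\in(0,1)$, although the model is correctly specified.

\appendix

\section{Proof of Proposition~\ref{prop:gen}}\label{app:gen}

We may assume that the margins are uniform, and we omit the subscript $\theta_0$. Let $(U,V)$ be the first two coordinates of the observation with the smallest first coordinate. The corresponding coordinates of its pseudo-observation are $1/(n+1)$ and, say, $\hat V$.

The inverse $g$ of $\bar\varphi$ is convex and regularly varying at zero with index $1/a$. By the monotone density theorem \citep[Section~1.7]{BGT}, its one-sided derivative $g'$ is regularly varying with index $1/a-1$. The bivariate margin of the copula is $g(\{\bar\varphi(u)-\varphi(v)\}_+)$. Differentiating in $u$, we obtain, with $x=\bar\varphi(u)$,
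\[
 \Prob\{\varphi(V)\ge x/2\mid U=u\}=\frac{g'(x/2)}{g'(x)}\to2^{1-1/a},\qquad u\downarrow0.
\]
Define $K$ by $K^a=4e^{2T}$. The event
\[
 E_n=\{K\le nU\le2K,\ \varphi(V)\ge\bar\varphi(U)/2\}
\]
has limiting probability $(e^{-K}-e^{-2K})2^{1-1/a}>0$.

Almost surely $\varphi(V)\le\bar\varphi(U)$, so $V\to1$ uniformly on $E_n$. Convexity gives $\varphi(v)\le1-v$. Since $a<1$, it follows that $n(1-V)\ge n\bar\varphi(K/n)/2\to\infty$ on $E_n$.

Given $(U,V)=(u,v)$, the number $N$ of second coordinates exceeding $v$ is binomial with parameters $n-1$ and $\pi$, where $1-v-u\le\pi\le(1-v)/(1-u)$. We have $\hat V\le v$ if and only if $N\ge(n+1)(1-v)-1$. On $E_n$, this threshold exceeds the mean of $N$ by at most $2K+1$, while the variance of $N$ tends to infinity uniformly. By the Berry--Esseen theorem, $\Prob(\hat V\le V\mid E_n)\ge1/2-o(1)$.

On $E_n\cap\{\hat V\le V\}$, for large $n$ and all $\theta$ with $\|\theta-\theta_0\|\le r_n$, conditions (a) and (b) give
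\[
 \varphi_\theta(\hat V)\ge\varphi_\theta(V)\ge e^{-T}\varphi(V)\ge\tfrac12e^{-T}\bar\varphi(K/n)
 >e^T\bar\varphi\bigl(\tfrac1{n+1}\bigr)\ge\bar\varphi_\theta\bigl(\tfrac1{n+1}\bigr).
\]
Thus $\varphi_\theta(\frac1{n+1})+\varphi_\theta(\hat V)>1$, and the pseudo-observation belongs to $N_\theta$. \qed

\section{Density and score functions of the Clayton family}\label{app:score}

From now on we use the parameter $b=-\theta$, whose true value is $a$. Put $\ell_b=\log c_{-b}$, and let dots denote derivatives in $b$. Let $P$ be the law of $U\sim C_{-a}$.

Fix a compact interval $\Vc\subset(0,1/(d-1))$ with $a$ in its interior. We take $\Vc\subset(0,1/d)$ if $\alpha>1$, and $\Vc\subset(0,1/(d+1))$ if $\alpha>2$. The symbol $\lesssim$ hides positive constants depending on $d$, $a$ and $\Vc$.

For $u\in(0,1)^d$, let $u_*=u_{j_*}$ be the smallest coordinate, and let $h(u)=\log(e/u_*)$. For $b>0$, define
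\[
 s_b(u)=1-\sum_j(1-u_j^b),\qquad \rho_b(u)=\frac{s_b(u)}{u_*^b},\qquad
 q_b(u)=1-\rho_b(u)=u_*^{-b}\sum_{j\ne j_*}(1-u_j^b).
\]
The density $c_{-b}$ is positive exactly where $\rho_b>0$. The function $\rho_b\le1$ measures the distance to the boundary relative to the local width of the support.

The change of variables $u_j\mapsto1-u_j^a$ in \eqref{eq:dens} shows that $(s_a(U),1-U_1^a,\dots,1-U_d^a)$ is $\mathrm{Dirichlet}(\alpha,1,\dots,1)$. Consequently, for each $j$,
\begin{equation}\label{eq:dir}
 U_j^{-a}\bigl(s_a(U),(1-U_l^a)_{l\ne j}\bigr)\text{ is $\mathrm{Dirichlet}(\alpha,1,\dots,1)$ and independent of $U_j$.}
\end{equation}
Its first component, $B_j$, is $\mathrm{Beta}(\alpha,d-1)$. It equals $\rho_a(U)$ when $j_*=j$. So for measurable $f\ge0$,
\begin{equation}\label{eq:mom}
 \E f(U_*,\rho_a(U))\le d\,\E f(U_1,B_1).
\end{equation}
In particular, $u_*^{-\nu}h^r\rho_a^{-\beta}$ is $P$-integrable whenever $\nu<1$, $r\ge0$ and $\beta<\alpha$.

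\begin{lemma}[Support]\label{lem:supp}
Let $b,b'\in\Vc$ and $u\in(0,1)^d$.
\begin{enumerate}[(i)]
\item We have $0\le\partial_b\log q_b(u)-\log(1/u_*)\le1/b$.
\item If $u_*\ge1-1/(2d)$, then $\rho_b(u)\ge1/2$.
\item If $b<b'$ and $\rho_{b'}(u)\ge0$, then $\rho_b(u)\ge1-u_*^{b'-b}$ and $\rho_b(u)\gtrsim b'-b$.
\item If $\rho_b(u)\ge0$ and $j\ne j_*$, then $u_j^b\ge1/2$ and $1-u_j\le\log(1/u_j)\lesssim u_*^b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $b\mapsto\sum_{j\ne j_*}(1-u_j^b)$ is increasing and concave and vanishes at zero. This gives (i). Part (ii) follows from $1-u_j^b\le1-u_j$. By (i), $q_b\le u_*^{b'-b}q_{b'}$, which is the first claim in (iii). The second follows from the first and (ii). Finally, (iv) follows from $1-u_j^b\le u_*^b\le u_j^b$.
\end{proof}

Where $s_b>0$, put $T_b=-\dot s_b/s_b=\sum_ju_j^b\log(1/u_j)/s_b$. Differentiation gives
\begin{align*}
 \dot\ell_b&=g_b-(1/b-d)T_b,\qquad g_b=-\sum_{k=1}^{d-1}\frac k{1-kb}+\sum_j\log u_j-\frac{\log s_b}{b^2},\\
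 \ddot\ell_b&=-\sum_{k=1}^{d-1}\frac{k^2}{(1-kb)^2}+\frac{2\log s_b}{b^3}+\frac{2T_b}{b^2}+(1/b-d)\Bigl(\frac{\ddot s_b}{s_b}-T_b^2\Bigr),\\
 \partial_j\dot\ell_b&=\frac1{u_j}+\frac{u_j^{b-1}}{s_b}\Bigl\{-\frac1b+(1/b-d)(1+b\log u_j+bT_b)\Bigr\}.
\end{align*}

\begin{lemma}[Score bounds]\label{lem:score}
For $b\in\Vc$, on the set $\{\rho_b>0\}$,
\begin{gather}
 T_b+|\dot\ell_b|\lesssim\frac h{\rho_b},\qquad
 |\ddot\ell_b+(1/b-d)T_b^2|\lesssim\frac{h^2}{\rho_b},\qquad
 |\ddot\ell_b|\lesssim\frac{h^2}{\rho_b^2},\label{eq:sb}\\
 |\partial_j\dot\ell_b|\lesssim\frac{u_j^{b-1}}{u_*^b}\,\frac h{\rho_b^2}.\label{eq:grad}
\end{gather}
If $\alpha>1$, there is a constant $\kappa$ such that $\ddot\ell_b\le\kappa h^2$ there.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:supp}(iv) gives $|\dot s_b|\lesssim u_*^bh$ and $|\ddot s_b|\lesssim u_*^bh^2$. Also $|\log s_b|\le h+1/\rho_b$ and $1/u_j\le u_j^{b-1}/u_*^b$. Substitution yields \eqref{eq:sb} and \eqref{eq:grad}.

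If $\alpha>1$, then $1/b-d\gtrsim1$. For $u_*\le1-1/(2d)$, we have $T_b\ge\log(1/u_*)/\rho_b\gtrsim h/\rho_b$. Hence $\ddot\ell_b\le h^2(\kappa_1/\rho_b-\kappa_2/\rho_b^2)$ for positive constants $\kappa_1,\kappa_2$, and the factor in brackets is bounded above. For larger $u_*$, use Lemma~\ref{lem:supp}(ii).
\end{proof}

\begin{lemma}[Information identities]\label{lem:info}
If $\alpha>2$, then $\E[J(U)\mid U_j]=0$ for each $j$, and $-P\ddot\ell_a=I\in(0,\infty)$.
\end{lemma}

\begin{proof}
On $\Vc$ we have $1/b-d>1$. So $b\mapsto c_{-b}(u)$ is continuously differentiable, with derivative $\dot\ell_bc_{-b}$, read as zero outside the support. By \eqref{eq:sb}, this derivative is bounded by a multiple of $h\prod_lu_l^{\min\Vc-1}$. We may therefore differentiate the identity $\int c_{-b}(u)\prod_{l\ne j}du_l=1$. Since $J=-\dot\ell_a$, this gives the first claim.

The derivative is absolutely continuous in $b$, and its own derivative is $(\ddot\ell_b+\dot\ell_b^2)c_{-b}$. Apply \eqref{eq:sb} and \eqref{eq:mom} with $b$ in the role of $a$. They show that $\int|\ddot\ell_b+\dot\ell_b^2|^{1+\eps}c_{-b}$ is bounded on $\Vc$ for some $\eps>0$. By uniform integrability, $b\mapsto\int(\ddot\ell_b+\dot\ell_b^2)c_{-b}$ is continuous. By Fubini's theorem, its integral over every subinterval of $\Vc$ is zero. Hence it vanishes at $a$. The same bounds give $I<\infty$, and $I>0$ because $J$ is not identically zero.
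\end{proof}

\begin{lemma}[Expected log-likelihood]\label{lem:Lambda}
The function $\Lambda(b)=P\ell_b$ is finite and continuous on $(-\infty,a]$ and has a unique maximum at $a$. There is $\eps>0$ such that $\Lambda'(b)\gtrsim a-b$ on $[a-\eps,a)$.
\end{lemma}

\begin{proof}
The copula $C_\theta$ is continuous and nondecreasing in $\theta$. For $d=2$, see \citet[Section~4.4]{nelsen}; the general case follows by associativity. As $\log C_{-a}=a^{-1}\log s_a$ is integrable, \eqref{eq:dens} and dominated convergence give continuity. Jensen's inequality and identifiability give the unique maximum. For $b<a$ in $\Vc$, Lemmas~\ref{lem:supp}(iii) and~\ref{lem:score} allow us to differentiate twice under the integral sign.

\emph{Case $\alpha>1$.} We have $P\ddot\ell_a<0$. For $\alpha>2$, this is Lemma~\ref{lem:info}. For $\alpha\le2$, the function $h^2/\rho_a$ is integrable, whereas $PT_a^2\ge\E[B_1^{-2}\log^2U_1]=\infty$, so that $P\ddot\ell_a=-\infty$ by \eqref{eq:sb}. Since $\ddot\ell_b\le\kappa h^2$, Fatou's lemma gives $\limsup_{b\uparrow a}\Lambda''(b)<0$. Thus $\Lambda$ is strongly concave on some interval $[a-\eps,a]$ and maximal at its right endpoint. The bound follows.

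\emph{Case $\alpha\le1$.} Since $s_a(U)$ is $\mathrm{Beta}(\alpha,d)$, we have $P\log s_a=-\sum_{k=0}^{d-1}a/(1-ka)$. Therefore, as $b\uparrow a$,
\[
 Pg_b\to Pg_a=d(1/a-1)>0.
\]
If $\alpha<1$, the remaining term $-(1/b-d)PT_b$ is nonnegative for $b$ close to $a$. If $\alpha=1$, then $0\le1/b-d\lesssim a-b$. In addition, $\rho_b\ge\rho_a$ and $\rho_b\gtrsim a-b$ on the support of $P$, so $PT_b\lesssim(a-b)^{-1/2}P(h\rho_a^{-1/2})$. The remaining term then tends to zero. In both cases $\liminf_{b\uparrow a}\Lambda'(b)>0$.
\end{proof}

\section{Consistency and limit distribution}\label{app:lim}

We say that a statement holds \emph{with high probability} if its probability tends to one. Given $m_n=o(n)$, put
\[
 \Rc_n=\{i:\min_jR_{ij}>m_n\},\qquad Q_n(b)=\frac1n\sum_{i\in\Rc_n}\ell_b(\hU_i),\qquad \hat a_n=-\hat\theta_{n,m_n}.
\]
Write $A_{n,m}=-\tau_{n,m}$ and $A_n=A_{n,0}$. For $b\in\Vc$, we have $A_n>b$ if and only if $q_b(\hU_i)<1$ for all $i$.

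Let $F_{nj}$ be the empirical distribution function of $U_{1j},\dots,U_{nj}$, and put $\omega(t)=\min(t,1-t)$. By the Chibisov--O'Reilly theorem \citep[Example~19.12]{vdV}, for $0\le\nu<1/2$ the process
\begin{equation}\label{eq:COR}
 t\mapsto\sqrt n\{F_{nj}(t)-t\}/\omega(t)^\nu
\end{equation}
converges weakly in $\ell^\infty(0,1)$ to a process with uniformly continuous paths. Note that $|\hU_{ij}-F_{nj}(U_{ij})|\le1/n$, and that $n\min_i\omega(U_{ij})$ is bounded away from zero in probability. Hence
\begin{equation}\label{eq:COR2}
 \max_{i,j}\sqrt n\,|\hU_{ij}-U_{ij}|/\omega(U_{ij})^\nu=O_\Prob(1).
\end{equation}

Fix $\gamma\in(0,1/2)$, with $\gamma\alpha>1$ if $\alpha>2$, and put
\[
 \delta_i=(nU_{i*})^{-\gamma},\qquad \Delta_i=U_{i*}^{-a}\sum_jU_{ij}^{a-1}|\hU_{ij}-U_{ij}|.
\]

\begin{lemma}[Displacement by ranks]\label{lem:disp}
There are $K_n=O_\Prob(1)$ such that, for all $i$ and $j$,
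\begin{equation}\label{eq:mason}
 |\hU_{ij}-U_{ij}|\le K_nn^{-\gamma}\omega(U_{ij})^{1-\gamma},\qquad \Delta_i\le K_n\delta_i.
\end{equation}
If $\Delta_i\le1/4$, then for every $v$ on the segment from $U_i$ to $\hU_i$ and every $b\le a$ in $\Vc$,
\begin{equation}\label{eq:seg}
 |v_j/U_{ij}-1|\le\Delta_i,\qquad |\rho_b(v)-\rho_b(U_i)|\le4\Delta_i.
\end{equation}
\end{lemma}

\begin{proof}
The first bound is of the type studied by \citet{mason}; we include the short proof. Doob's inequality for the martingale $\{F_{nj}(t)-t\}/(1-t)$ gives $\E\sup_{t\le x}|F_{nj}(t)-t|^2\le8x/n$ for $x\le1/2$. Splitting the range into dyadic intervals, we find, for any integer $k_0$,
\[
 \Prob\Bigl\{\sup_{2^{k_0}/n\le t\le1/2}\frac{|F_{nj}(t)-t|}{n^{-\gamma}t^{1-\gamma}}>K\Bigr\}\lesssim K^{-2}\sum_{k\ge k_0}2^{-k(1-2\gamma)}.
\]
The two observations preceding \eqref{eq:COR2}, together with symmetry, give the first bound.

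The term $j=j_*$ in $\Delta_i$ is then at most $K_n\delta_i$. By Lemma~\ref{lem:supp}(iv), every other term is at most a multiple of $K_n(nU_{i*}^a)^{-\gamma}\le K_n\delta_i$. Enlarge $K_n$ to obtain the second bound.

For \eqref{eq:seg}, write $u=U_i$ and use
\begin{equation}\label{eq:weights}
 u_j^{-1}\le u_j^{b-1}u_*^{-b}\le u_j^{a-1}u_*^{-a},\qquad 0<b\le a.
\end{equation}
This gives the first inequality, and hence $|(u_*/v_*)^b-1|\le\frac43\Delta_i$. By the mean value theorem, $|s_b(v)-s_b(u)|\le\frac43\Delta_iu_*^b$. As $0\le\rho_b(u)\le1$, we obtain $|\rho_b(v)-\rho_b(u)|\le(\frac{16}9+\frac43)\Delta_i$.
\end{proof}

The measure that puts mass $1/n$ at each $\hU_i$ with $i\in\Rc_n$ converges weakly to $P$ almost surely. Each column of pseudo-observations is a permutation of a fixed grid, so $n^{-1}\sum_ih(\hU_i)^r$ is bounded for every $r\ge0$. By uniform integrability,
\begin{equation}\label{eq:LLN}
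 \frac1n\sum_{i\in\Rc_n}f(\hU_i)\to Pf\quad\text{almost surely, if $f$ is continuous and $|f|=O(h^r)$.}
\end{equation}

For $M>0$, let $\Xc_{n,M}=\{i:nU_{i*}\le M\}$ and $Z_{n,M}=\max_{i\in\Xc_{n,M}}\log q_a(\hU_i)$. Let $Z_M$ be the maximum in \eqref{eq:Z} restricted to the pairs with $\Gamma_{jk}\le M$. An empty maximum is $-\infty$. The variable $Z_M$ has no finite atoms, and $Z_M\uparrow Z$ as $M\to\infty$. Hence
\begin{equation}\label{eq:ZM}
 \lim_{M\to\infty}\Prob(Z_M<t)=\Prob(Z\le t)\qquad\text{for all real }t.
\end{equation}

\begin{lemma}[Smallest ranks]\label{lem:pois}
For fixed $M$, we have $|\Xc_{n,M}|=O_\Prob(1)$ and $Z_{n,M}\dto Z_M$. The convergence is joint with that of $n^{-1/2}\sum_if(U_i)$, for any centred $f\in L_2(P)$, and the two limits are independent. If $b_n=a-t/\log n$, then $\max_{i\in\Xc_{n,M}}\log q_{b_n}(\hU_i)\dto Z_M-t$.
\end{lemma}

\begin{proof}
Put $\tilde B_{ij}=s_a(U_i)/U_{ij}^a$. By Lemma~\ref{lem:supp}(iv), the events $\{U_j\le M/n\}$, $j=1,\dots,d$, are disjoint for large $n$. By \eqref{eq:dir} and the Poisson limit theorem, the $d$ point processes $\{(nU_{ij},\tilde B_{ij}):nU_{ij}\le M\}$ converge jointly to the independent processes $\{(\Gamma_{jk},B_{jk}):\Gamma_{jk}\le M\}$.

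Asymptotic independence of sums and extremes is classical \citep{CT}. Here, the joint Laplace functional and characteristic function, the latter at argument $y$, differs from the product of the two by at most
\[
 2n\,\E\bigl[|e^{\mathrm iyf(U)/\sqrt n}-1|\,\ind(nU_*\le M)\bigr]+o(1).
\]
This tends to zero by the Cauchy--Schwarz inequality.

Now consider the observation $i$ of fixed rank $k$ in column $j$. By \eqref{eq:dir}, for $l\ne j$ the variable $n^a(1-U_{il})$ is bounded away from zero and infinity in probability. Since $a<1$, \eqref{eq:mason} gives $(1-\hU_{il})/(1-U_{il})\to1$ in probability. Consequently,
\[
 q_a(\hU_i)=\{1+o_\Prob(1)\}\,(nU_{ij}/k)^a\,(1-\tilde B_{ij}).
\]
By Lemma~\ref{lem:supp}(i), replacing $a$ by $b_n$ changes the logarithm of the left-hand side by $-t+o_\Prob(1)$. The continuous mapping theorem completes the proof.
\end{proof}

\begin{lemma}[Edge of the feasible set]\label{lem:edge}
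We have $(\log n)(a-A_n)\dto Z$.
\end{lemma}

\begin{proof}
Let $b_n=a-t/\log n$, first with $t>0$, and take $i\notin\Xc_{n,M}$. We apply Lemma~\ref{lem:supp}(iii) and \eqref{eq:mason}.
\begin{itemize}
\item If $U_{i*}\le n^{-1/2}$, then $\rho_{b_n}(U_i)\ge1-e^{-t/2}$ and $\Delta_i\le K_nM^{-\gamma}$.
\item If $U_{i*}>n^{-1/2}$, then $\rho_{b_n}(U_i)\gtrsim t/\log n$ and $\Delta_i\le K_nn^{-\gamma/2}$.
\end{itemize}
By \eqref{eq:seg},
\[
 \lim_{M\to\infty}\limsup_{n\to\infty}\Prob\{\rho_{b_n}(\hU_i)\le0\text{ for some }i\notin\Xc_{n,M}\}=0.
\]
Lemma~\ref{lem:pois} and \eqref{eq:ZM} now give $\Prob(A_n>b_n)\to\Prob(Z\le t)$. For $t<0$, we use the indices in $\Xc_{n,M}$ alone. They give $\limsup_n\Prob(A_n>b_n)\le\Prob(Z_M<t)$, and this bound tends to $\Prob(Z\le t)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cons}]
We have $A_{n,m_n}\ge A_n$. For $b>a$, the open set $\{s_b<0\}$ has positive $P$-probability, so it contains a retained pseudo-observation with high probability. Together with Lemma~\ref{lem:edge}, this gives $A_{n,m_n}\to a$ in probability.

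Fix $b_1<a$ in $\Vc$. With high probability, $A_n>(a+b_1)/2$. By Lemma~\ref{lem:supp}(iii), there is then a constant $\kappa'>0$, depending on $b_1$, such that
\[
 \kappa'u_*\le C_{-b_1}(u)\le C_{-b}(u)\le1,\qquad b\le b_1,
\]
at all pseudo-observations and $P$-almost everywhere. Applying \eqref{eq:LLN} to $\log\max\{C_{-b}(u),\kappa'u_*\}$ gives $n^{-1}\sum_{i\in\Rc_n}\log C_{-b}(\hU_i)\to P\log C_{-b}$ in probability. Both sides are monotone in $b$ and the limit is continuous, so the convergence is locally uniform. By \eqref{eq:dens}, $Q_n\to\Lambda$ in probability, uniformly on compact subsets of $(-\infty,a)$.

For $\theta>0$, the inequality $C_\theta(u)\le u_*$ yields
\[
 \log c_\theta(u)\le(d-1)\log(1+d\theta)-\theta\log(\max_ju_j/u_*)+d\,h(u).
\]
By \eqref{eq:LLN}, with high probability $Q_n(-\theta)$ is bounded, for all $\theta>0$, by a fixed function that tends to $-\infty$ as $\theta\to\infty$. In particular, a maximizer exists with high probability.

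Given $\eps>0$, Lemma~\ref{lem:Lambda} now provides $\eps'\in(0,\eps)$ such that $\sup_{b\le a-\eps}Q_n(b)<Q_n(a-\eps')$ with high probability. Hence $a-\eps<\hat a_n\le A_{n,m_n}$ with high probability.
\end{proof}

\begin{lemma}[Distance to the edge]\label{lem:close}
If $m_n=0$, then $(\log n)(A_n-\hat a_n)=o_\Prob(1)$.
\end{lemma}

\begin{proof}
Take $\eps$ as in Lemma~\ref{lem:Lambda} and fix $\eta>0$; constants may depend on $\eta$ in this proof. Put $\beta_n=\min(a,A_n)-\eta/\log n$. For $b\in[a-\eps,\beta_n]$, Lemma~\ref{lem:supp}(iii) gives
\[
 \min\{\rho_b(U_i),\rho_b(\hU_i)\}\gtrsim1/\log n\qquad\text{for all }i.
\]
With high probability, $h(U_i)$ and $h(\hU_i)$ are at most $3\log n$ for all $i$.

If $U_{i*}>n^{-1/2}$, then $\Delta_i\le K_nn^{-\gamma/2}$. Combining \eqref{eq:grad}, \eqref{eq:seg} and \eqref{eq:weights}, we get, with high probability,
\[
 |\dot\ell_b(\hU_i)-\dot\ell_b(U_i)|\lesssim K_nn^{-\gamma/2}\log^3n.
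\]
There are $O_\Prob(\sqrt n)$ other indices, and for them both scores are $O(\log^2n)$ by \eqref{eq:sb}. Let $P_n$ be the empirical measure of $U_1,\dots,U_n$. We have shown that $\dot Q_n(b)-P_n\dot\ell_b=o_\Prob(1/\log n)$, uniformly on $[a-\eps,\beta_n]$.

Next, the supremum of $|(P_n-P)\dot\ell_b|$ over this interval is at most
\[
 |(P_n-P)\dot\ell_{a-\eps}|+\int_{a-\eps}^{a-\eta/\log n}|(P_n-P)\ddot\ell_b|\,db.
\]
Since $|\ddot\ell_b|\lesssim h^2\log^2n$ on the range of integration, this has expectation $O(n^{-1/2}\log^2n)$. Thus $\dot Q_n(b)=\Lambda'(b)+o_\Prob(1/\log n)$ uniformly, whereas $\Lambda'(b)\gtrsim1/\log n$.

It follows that $Q_n$ is strictly increasing on $[a-\eps,\beta_n]$ with high probability. By consistency, $\beta_n\le\hat a_n\le A_n$ with high probability. Finally, $(\log n)(A_n-a)_+=o_\Prob(1)$ by Lemma~\ref{lem:edge}, and $\eta$ is arbitrary.
\end{proof}

\section{Proofs of Propositions~\ref{prop:an} and~\ref{prop:trim}}\label{app:an}

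Until the last proof, assume that $\alpha>2$, and that either $m_n=0$ for all $n$, or $m_n\to\infty$ and $m_n/n\to0$. Since $a<1/3$, the bound \eqref{eq:grad} gives
\begin{equation}\label{eq:env}
 |\partial_jJ(u)|\,u_j^{1/4}\lesssim H(u):=u_*^{-3/4}h(u)\rho_a(u)^{-2},
\end{equation}
and $PH<\infty$ by \eqref{eq:mom}. Hence $|W_j(t)|\lesssim t^{-1/4}$, so $W_j$ is square-integrable. It is centred by Fubini's theorem. By Lemma~\ref{lem:info}, $J(U)$ is centred and uncorrelated with each $W_j(U_j)$. Therefore $1/I\le\sigma^2<\infty$.

\begin{lemma}[Concavity]\label{lem:conc}
There is $\eps>0$ such that, with high probability, $Q_n$ is strictly concave on $[a-\eps,A_{n,m_n})$.
\end{lemma}

\begin{proof}
Let $\kappa$ be as in Lemma~\ref{lem:score}. Choose a continuous function $\chi$ with values in $[0,1]$ and compact support in $\{u\in(0,1)^d:s_a(u)>0\}$, such that $f=\chi\ddot\ell_a+(1-\chi)\kappa h^2$ satisfies $Pf<-I/2$. This is possible because $P\ddot\ell_a=-I$.

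On the support of $\chi$, we have $\ddot\ell_b\to\ddot\ell_a$ uniformly as $b\to a$. So, for small $\eps$ and $|b-a|\le\eps$, we have $\ddot\ell_b\le f+I/4$ on $\{s_b>0\}$. Now apply \eqref{eq:LLN} and recall that $A_{n,m_n}\to a$ in probability.
\end{proof}

Write $\rho_i=\rho_a(U_i)$. For $K,M\ge1$, consider the event
\[
 E_n=\{K_n\le K\}\cap\{\rho_i\ge16K\delta_i\text{ for all }i\notin\Xc_{n,M}\}.
\]
By \eqref{eq:mom}, the expected number of indices that violate the second requirement is at most a multiple of
\[
 K^\alpha\,n\int_{M/n}^1(nu)^{-\gamma\alpha}\,du\le\frac{K^\alpha M^{1-\gamma\alpha}}{\gamma\alpha-1}.
\]
Thus $\limsup_n\Prob(E_n^c)$ can be made arbitrarily small by choosing first $K$ and then any sufficiently large $M$.

Let $Q_n^\circ$ be the part of $Q_n$ that comes from the indices in $\Rc_n^\circ=\Rc_n\setminus\Xc_{n,M}$, and let $\zeta_n=n^{-1/2}\log n$.

\begin{lemma}[Local expansion]\label{lem:exp}
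Fix $K$ and $M$. On $E_n$ and for large $n$, we have $\rho_b(\hU_i)>0$ whenever $i\notin\Xc_{n,M}$ and $|b-a|\le\zeta_n$. Moreover, on $E_n$,
\[
 \sqrt n\,\dot Q_n^\circ(a)=-S_n+o_\Prob(1),\qquad \sup_{|b-a|\le\zeta_n}|\ddot Q_n^\circ(b)+I|=o_\Prob(1).
\]
\end{lemma}

\begin{proof}
We work on $E_n$. For $i\notin\Xc_{n,M}$, we have $\Delta_i\le\rho_i/16$. By \eqref{eq:seg}, $\rho_a\ge3\rho_i/4$ on the segment from $U_i$ to $\hU_i$. By Lemma~\ref{lem:supp}(i), moving from $a$ to $b$ changes $\rho_a(\hU_i)$ by $O(\zeta_n\log n)=o(n^{-\gamma})$. Since $\rho_i\ge\delta_i\ge n^{-\gamma}$, we find $\rho_b(\hU_i)\ge\rho_i/2$ for large $n$.

We use the following consequence of the law of large numbers. Suppose that $|Y_{ni}|\le G(U_i)$ with $PG<\infty$. Suppose also that, for every compact subset of the open support, $Y_{ni}\to0$ in probability, uniformly over the indices with $U_i$ in that subset. Then $n^{-1}\sum_i|Y_{ni}|=o_\Prob(1)$. Similarly, $n^{-1}\sum_{i\notin\Rc_n^\circ}G(U_i)=o_\Prob(1)$, because there are only $o_\Prob(n)$ terms.

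For $i\in\Rc_n^\circ$, the variable $\sup_{|b-a|\le\zeta_n}|\ddot\ell_b(\hU_i)-\ddot\ell_a(U_i)|$ is at most a multiple of $h(U_i)^2\rho_i^{-2}$, which is integrable. The statement on $\ddot Q_n^\circ$ follows.

For the first derivative, we follow the linearization of \citet{RSZ}. Let $\bar J_{ij}$ be the average of $\partial_jJ$ over the segment from $U_i$ to $\hU_i$. Then
\[
 \frac1{\sqrt n}\sum_{i\in\Rc_n^\circ}\{J(\hU_i)-J(U_i)\}=\sum_{j=1}^d\frac1n\sum_{i\in\Rc_n^\circ}\bar J_{ij}\,\sqrt n(\hU_{ij}-U_{ij}).
\]
By \eqref{eq:seg} and \eqref{eq:env}, $|\bar J_{ij}|\,\omega(U_{ij})^{1/4}\lesssim H(U_i)$. Let $\mathbb G_{nj}$ be the process \eqref{eq:COR} with $\nu=1/4$. It is bounded in probability, and
\[
 \max_i\bigl|\sqrt n(\hU_{ij}-U_{ij})/\omega(U_{ij})^{1/4}-\mathbb G_{nj}(U_{ij})\bigr|=O_\Prob(n^{-1/4}).
\]
By the previous paragraph but one, the $j$-th term above therefore equals
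\[
 \frac1n\sum_{i=1}^n\partial_jJ(U_i)\,\omega(U_{ij})^{1/4}\,\mathbb G_{nj}(U_{ij})+o_\Prob(1).
\]
Asymptotic equicontinuity lets us approximate $\mathbb G_{nj}$ uniformly by a step function on a fixed, fine partition. The law of large numbers on each cell then replaces the average by
\[
 \int\partial_jJ(u)\,\sqrt n\{F_{nj}(u_j)-u_j\}\,dP(u)=\frac1{\sqrt n}\sum_{i=1}^nW_j(U_{ij}),
\]
with error $o_\Prob(1)$.

As $\dot\ell_a=-J$, it remains to show that $\sum_{i\notin\Rc_n^\circ}J(U_i)=o_\Prob(\sqrt n)$. If $m_n=0$, the sum has $O_\Prob(1)$ terms, and $\max_i|J(U_i)|=o_\Prob(\sqrt n)$.

If $m_n\to\infty$, then $\Rc_n^\circ=\Rc_n$ with high probability, since each index in $\Xc_{n,M}$ has a rank of at most $|\Xc_{n,M}|$. The sets $\{i:R_{ij}\le m_n\}$, $j=1,\dots,d$, are disjoint with high probability, by Lemma~\ref{lem:supp}(iv). Given the $j$-th column, the sum of $J(U_i)$ over the $j$-th set has mean zero, by Lemma~\ref{lem:info}. Its conditional variance is a sum of $m_n=o(n)$ of the variables $\E[J(U_i)^2\mid U_{ij}]$, which are independent, identically distributed and integrable. It is therefore $o_\Prob(n)$, and Chebyshev's inequality finishes the proof.
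\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trim}(i)]
With high probability, $Q_n=Q_n^\circ$. By Lemma~\ref{lem:exp}, on $E_n$ the derivative $\dot Q_n$ has, with high probability, a zero at
\[
 a-n^{-1/2}\{S_n/I+o_\Prob(1)\}.
\]
By Proposition~\ref{prop:cons} and Lemma~\ref{lem:conc}, this zero is $\hat a_n$. Since $\limsup_n\Prob(E_n^c)$ is arbitrarily small, the expansion follows. The central limit theorem gives the normal limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:an}]
Let $m_n=0$. On $E_n$, the events $D_n$ and $\{Z_{n,M}<0\}$ coincide. By Lemma~\ref{lem:pois} and \eqref{eq:ZM}, letting $M$ and $K$ grow as above, we obtain
\begin{equation}\label{eq:joint}
 \Prob(D_n)\to p,\qquad \Prob(D_n\cap\{S_n/I\le x\})\to p\,\Phi(x/\sigma).
\end{equation}

Fix $r>0$. On $\{Z_{n,M}<-r\}$, Lemma~\ref{lem:supp}(i) shows that $\rho_b(\hU_i)$ is bounded away from zero for $i\in\Xc_{n,M}$, $|b-a|\le\zeta_n$ and large $n$. By \eqref{eq:sb}, these indices contribute $O_\Prob(n^{-1}\log^2n)$ to $\dot Q_n$ and $\ddot Q_n$. The preceding proof therefore gives $\sqrt n(\hat\theta_n-\theta_0)=S_n/I+o_\Prob(1)$ on $E_n\cap\{Z_{n,M}<-r\}$. Since $Z_M$ has no atom at zero, we may let $r\downarrow0$. The expansion thus holds on $D_n\cap E_n$, and hence on $D_n$.

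For $t>0$, this expansion shows that $D_n\cap\{(\log n)(\hat\theta_n-\theta_0)>t\}$ has vanishing probability. By Proposition~\ref{prop:lim}, the lower limit of $\Prob\{(\log n)(\hat\theta_n-\theta_0)>t\}$ is at least $\Prob(Z>t)$. As $t\downarrow0$, this bound tends to $1-p=\lim_n\Prob(D_n^c)$. Consequently, $\Prob(D_n^c\cap\{\sqrt n(\hat\theta_n-\theta_0)\le x\})\to0$. Combining this with \eqref{eq:joint} proves the last claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trim}(ii)]
Now $\alpha\le2$. Choose integers $k=k_n\ge m_n$ with $k\to\infty$ and $k/n\to0$. Among the $k$ observations with $k<R_{i1}\le2k$, let $i$ be the one with the smallest value of $\tilde B_{i1}=s_a(U_i)/U_{i1}^a$. With high probability, $U_{i1}\asymp k/n$. The other coordinates are then at least $2^{-1/a}$, so that $i\in\Rc_n$ and the first coordinate of $\hU_i$ is its smallest.

By \eqref{eq:dir}, the Beta variables are independent of the first column. Since $\alpha\le2$, the event $\{\tilde B_{i1}\le\frac a4k^{-1/2}\}$ has probability bounded away from zero. By the central limit theorem for intermediate uniform order statistics, the same is true of the independent event $\{U_{i1}/\hU_{i1}\ge1+k^{-1/2}\}$.

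Choose $\nu\in[0,1/2)$ with $a(1-\nu)<1/2$, which is possible since $a<1$. By \eqref{eq:COR2} and Lemma~\ref{lem:supp}(iv), for $l\ne1$,
\[
 |\hU_{il}^a-U_{il}^a|/U_{i1}^a=O_\Prob\bigl(n^{-1/2}(k/n)^{-a(1-\nu)}\bigr)=o_\Prob(k^{-1/2}).
\]
On the intersection of the two events, we therefore have
\[
 q_a(\hU_i)\ge(1+k^{-1/2})^a\bigl\{1-\tfrac a4k^{-1/2}-o_\Prob(k^{-1/2})\bigr\}.
\]
So $\log q_a(\hU_i)\ge\frac a2k^{-1/2}$ with probability bounded away from zero. In that case, Lemma~\ref{lem:supp}(i) gives $q_b(\hU_i)>1$ at $b=a-\kappa'k^{-1/2}/\log(n/k)$, for a sufficiently small constant $\kappa'>0$. Hence $\hat a_n\le A_{n,m_n}\le b$, that is,
\[
 \sqrt n(\hat\theta_{n,m_n}-\theta_0)\ge\kappa'\,\frac{\sqrt{n/k}}{\log(n/k)}.
\]
The right-hand side tends to infinity.
\end{proof}

\end{document}
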